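# Optimal velocity profile for protecting the entanglement of qubits crossing leaky cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uniform motion is known to slow the disentanglement of two qubits in separate leaky cavities. We ask which motion is best when the qubits must cross a resonant cavity of $n\ge5$ half-wavelengths without exceeding a speed $v$. We propose a flight at top speed with two short pauses, at the second and at the next-to-last antinode. For large $v$ it lowers the concurrence of a Bell state by $(2\bar n+1)(n+6+28/3\pi)\,\pi\gamma\lambda^2/(\beta\omega_0)^3$, where $\beta=v/c$, $\omega_0$ is the qubit frequency, $\gamma$ its Markovian decay rate, $\lambda$ the cavity width and $\bar n$ the thermal photon number. For odd $n$ this replaces the $v^{-2}$ loss of uniform motion by a $v^{-3}$ loss, and we prove that no trajectory has a smaller leading coefficient, at any temperature. For even $n$ the gain approaches a factor of three in long cavities, and the coefficient is optimal up to a relative correction $O(n^{-2})$. For vacuum cavities we also derive nonperturbative bounds at finite speed that hold for every cavity length.

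## I. Introduction

Entanglement is a basic resource of quantum communication and computation [1], and it is fragile. Memoryless local noise can erase it in a finite time [2]. Environments with memory allow revivals, but these eventually fade [3]. Several ways of counteracting the decay have been developed, including dynamical decoupling [4], the Zeno effect [5] and modulation of the system-bath coupling [6, 7].

Mortezapour, Ahmadi Borji and Lo Franco [8] showed numerically that motion offers another way: two qubits travelling at a suitable constant velocity through leaky cavities keep most of their entanglement. Park [9] solved their model for an infinitely long cavity, fitted a quadratic growth of the entanglement lifetime with velocity, and left the finite cavity open. Later studies addressed coherence and non-Markovianity [10], quantum witnesses [11] and common environments [12]. Uniform motion has also been examined in thermal cavities, with and without dissipation [13, 14], and in a free thermal field [15].

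It is also known that the effect of a resonant lossless mode cancels when the coupling integrates to zero along the path. This happens for a uniform flight through an even mode [16] and underlies mode invisibility [17]. Šoda et al. [18] designed non-uniform trajectories that produce such a cancellation at first order in the coupling. Optimal modulations have been found within second-order perturbation theory for other controls and constraints [7].

To our knowledge, however, these works leave open how much entanglement motion can save in a leaky cavity, and which trajectory saves the most. Cancellation does not settle the question, because infinitely many trajectories achieve it and photons escape while each is under way. Here we construct a trajectory that outperforms uniform motion, and we prove matching limits for all trajectories, including those that stop, reverse or take arbitrarily long.

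Sec. II sets out the model and solves it with controlled error for arbitrary motion. Sec. III expresses the concurrence through that solution. Sec. IV presents the two-pause flight and proves its optimality, and a Conclusion follows.

## II. Model and Solution

We use the setup of Ref. [8] at resonance. Each of two identical, independent subsystems contains a two-level atom and a cavity $0\le z\le l$, with $\omega_0=n\pi c/l$. Both atoms follow the same classical trajectory. We put $\theta=\omega_0z/c$ and $\Omega=\beta\omega_0$, and call a *flight* any trajectory with

$$\theta(0)=0,\qquad \theta(t_f)=n\pi,\qquad 0\le\theta\le n\pi,\qquad |\dot\theta|\le\Omega. \tag{1}$$

The duration $t_f$ is free. The quantity to be protected is the entanglement at the exit.

For a cavity in the vacuum, the excited-state amplitude in the rotating frame obeys [8]

$$\dot C(t)=-\int_0^tF(t,t')C(t')\,dt',\qquad C(0)=1,$$

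$$F(t,t')=\int d\omega\,J(\omega)\sin[\omega\zeta(t)]\sin[\omega\zeta(t')]\,e^{-i(\omega-\omega_0)(t-t')}. \tag{2}$$

Here $\zeta=(z-l)/c$ and $J(\omega)=\gamma\lambda^2/\{2\pi[(\omega-\omega_0)^2+\lambda^2]\}$. As in Ref. [9], the integral runs over the whole real line.

Let $g^2=\gamma\lambda/2$ and $\tau=l/c$. Expanding the sines gives four terms $\pm\frac14g^2e^{i\omega_0u}e^{-\lambda|t-t'-u|}$, with $u=\pm\zeta(t)\pm\zeta(t')$. Dropping $u$ from the real exponent changes each term by at most $g^2\lambda|u|/4$. Hence

$$\left|F(t,t')-g^2f(t)f(t')e^{-\lambda|t-t'|}\right|\le g^2\lambda\tau,\qquad f=\sin\theta. \tag{3}$$

A good cavity has $\lambda\tau\ll1$, the opposite of the limit solved in Ref. [9]. The simplified kernel describes a single damped mode [19], whose amplitude $b$ satisfies

$$\dot C=-gfb,\qquad \dot b=gfC-\lambda b,\qquad b(0)=0. \tag{4}$$

The propagator of Eq. (4) is a contraction, and the remainder in Eq. (3) acts as a source of size at most $g^2\lambda\tau t$. It therefore changes $C(t)$ by at most $g^2\lambda\tau t^2/2$. For $t_f\sim l/v$ this is a fraction of order $(n\pi)^2\beta$ of the smallest losses found below, while $\beta\lesssim10^{-7}$ in Ref. [8]. All statements from here on refer to the single-mode model.

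At finite temperature the mode $a$ starts in equilibrium with $\bar n$ photons, and Eq. (4) is replaced by

$$\dot\rho=gf[Y,\rho]+\lambda(\bar n+1)\big(2a\rho a^\dagger-\{a^\dagger a,\rho\}\big)+\lambda\bar n\big(2a^\dagger\rho a-\{aa^\dagger,\rho\}\big), \tag{5}$$

where $Y=\sigma_-a^\dagger-\sigma_+a$. Put $\nu=2\bar n+1$ and $p=\bar n/\nu$. The state $R\propto[\bar n/(\bar n+1)]^{a^\dagger a+\sigma_+\sigma_-}$ is stationary, and Eq. (5) has real coefficients and is phase covariant. The qubit map thus fixes the Gibbs state with excited population $p$, multiplies $\sigma_\pm$ by a real number $\chi_\perp$, and multiplies $\sigma_z$ by a real number $\chi_\parallel$. For $\bar n=0$ one has $\chi_\perp=C$ and $\chi_\parallel=C^2$.

For $\bar n>0$ we write $\rho=xR^{1/2}$ and regard $x$ as a vector with the Hilbert-Schmidt product. The thermofield operators [20]

$$a_1x=\sqrt{\bar n+1}\,ax-\sqrt{\bar n}\,xa,\qquad a_2x=\sqrt{\bar n+1}\,xa^\dagger-\sqrt{\bar n}\,a^\dagger x$$

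describe two independent bosonic modes with vacuum $R^{1/2}$. The damping terms of Eq. (5) act on $x$ as

$$2\lambda\sqrt{\bar n(\bar n+1)}\,(axa^\dagger+a^\dagger xa)-\lambda\{(\bar n+1)a^\dagger a+\bar naa^\dagger,x\}=-\lambda Nx,$$

with $N=a_1^\dagger a_1+a_2^\dagger a_2$. Setting $Kx=[Y,x]$, we obtain

$$\dot x=(gfK-\lambda N)x,\qquad x(0)=e_0,\qquad \chi(t)=\langle e_0,x(t)\rangle. \tag{6}$$

The unit vector $e_0$ is proportional to $\sigma_+R^{1/2}$ for $\chi=\chi_\perp$, and to $(\sigma_+\sigma_--p)R^{1/2}$ for $\chi=\chi_\parallel$.

The operator $K$ is antisymmetric, so the propagator $U(t,t')$ is a contraction. It is also linear in $a_{1,2}$ and $a_{1,2}^\dagger$, so it changes $N$ by $\pm1$, and $\|K^me_0\|\le k^m\sqrt{m!}$ for a constant $k$. By phase covariance and trace conservation, the components of $x(t)$ and $K^me_0$ with $N=0$ are parallel to $e_0$.

We write $Ke_0=\sqrt{\nu_*}\,e_1$, where $e_1$ is a unit vector with $Ne_1=e_1$. The commutators $[Y,\sigma_+]=-\sigma_za^\dagger$ and $[Y,\sigma_+\sigma_-]=\sigma_-a^\dagger+\sigma_+a$ give

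$$\nu_*=\frac{\bar n+1}{1-p}=\nu\quad\text{for }\chi_\perp,\qquad \nu_*=\frac{\bar n+p}{p(1-p)}=2\nu\quad\text{for }\chi_\parallel. \tag{7}$$

Equation (4) also has the form (6), with $x=(C,b)$, $K=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, $N=\mathrm{diag}(0,1)$ and $\nu_*=1$.

To solve Eq. (6), define $h$ by $\dot h=gf-\lambda h$ and $h(0)=0$, and let

$$\Lambda(t)=h(t)^2+2\lambda\int_0^th^2\,dt'=g^2\int_0^t\!\!\int_0^tf(t')f(t'')e^{-\lambda|t'-t''|}\,dt'dt''. \tag{8}$$

This is the overlap integral of second-order decay theory [6]. We now bound its relation to the exact solution. Differentiating $e^{hK}e_0$ and applying Duhamel's formula gives

$$x(t)=e^{h(t)K}e_0-\lambda\int_0^tU(t,t')\,r(h(t'))\,dt',\qquad r(h)=(N-hK)e^{hK}e_0. \tag{9}$$

In the vacuum $e^{-hK}r=(\sin^2h,\ \sin h\cos h-h)$, whose derivative with respect to $h$ has norm $2|\sin h|$. Thus $\|r\|\le h^2$, and for every trajectory and coupling strength

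$$C(t)\ge\cos h(t)-\lambda\int_0^th^2\,dt'\ge1-\Lambda/2. \tag{10}$$

At any temperature $r=\sum_mh^m(N-m)K^me_0/m!$. The terms $m=0,1$ vanish and $(N-2)K^2e_0=2\nu_*e_0$, so $r=\nu_*h^2e_0+O(h^3)$.

Let $\eta$ be the largest value of $|g\int f|$ over subintervals of $[0,t]$. Integration by parts shows that $|h|\le\eta$. The vector $U(t,t')^Te_0$ solves Eq. (6) with time reversed and $f\to-f$, so by Eq. (9) it equals $e_0+O(\eta+\lambda t\eta^2)$. Projecting Eq. (9) on $e_0$ yields, for $\eta\le1$,

$$1-\chi=\tfrac12\nu_*\Lambda\left[1+O(\eta+\lambda t\eta^2)\right], \tag{11}$$

with a constant that depends only on $\bar n$.

## III. Concurrence

The qubits start in $|\Psi\rangle=(|ee\rangle+|gg\rangle)/\sqrt2$. Their state keeps an X form with $\rho_{23}=0$, so its concurrence [21] is $C_\Psi=2\max\{0,|\rho_{14}|-\sqrt{\rho_{22}\rho_{33}}\}$ [3]. Each qubit is excited with probability $P_\uparrow=p(1-\chi_\parallel)$ and de-excited with probability $P_\downarrow=(1-p)(1-\chi_\parallel)$. Therefore

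$$C_\Psi=\max\{0,\ \chi_\perp^2-P_\uparrow(1-P_\uparrow)-P_\downarrow(1-P_\downarrow)\}. \tag{12}$$

In the vacuum this is $C^4$. Equations (7), (10) and (11) now give

$$1-C_\Psi\le2\Lambda\quad(\bar n=0),\qquad 1-C_\Psi=2\nu\Lambda\left[1+O(\eta+\lambda t\eta^2)\right]\quad(\text{any }\bar n). \tag{13}$$

We also need a relation that does not assume small $\eta$. Complete positivity requires $\chi_\perp^2\le(1-P_\uparrow)(1-P_\downarrow)$, so $P_\uparrow$ and $P_\downarrow$ are both at most $1-C_\Psi$. Whenever $C_\Psi>0$, Eq. (12) then implies

$$1-C_\Psi=(1-\chi_\perp^2)+(1-\chi_\parallel)-O\big((1-C_\Psi)^2\big). \tag{14}$$

## IV. Results

We take $n\ge5$ and measure losses in units of

$$\varepsilon=\frac{\pi\gamma\lambda^2}{\Omega^3}=\frac{2\pi\lambda g^2}{\Omega^3}.$$

The *fast limit* means $\Omega\to\infty$ with $\gamma$, $\lambda$, $n$ and $\bar n$ fixed.

The benchmark is the uniform flight of Ref. [8], with $f=\sin\Omega t$, $t_f=n\pi/\Omega$ and $\eta=2g/\Omega$. Equation (8) gives

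$$\Lambda=\frac{g^2\lambda t_f}{\Omega^2+\lambda^2}+\frac{2g^2\Omega^2[1-(-1)^ne^{-\lambda t_f}]}{(\Omega^2+\lambda^2)^2}. \tag{15}$$

In the fast limit, Eq. (13) becomes

$$1-C_\Psi\simeq\frac{4\nu\gamma\lambda}{\Omega^2}\quad(n\text{ odd}),\qquad 1-C_\Psi\simeq3n\nu\varepsilon\quad(n\text{ even}). \tag{16}$$

In the vacuum, Eq. (13) also gives $1-C_\Psi\le4\gamma\lambda(1+2\lambda t)/\Omega^2$ throughout a uniform flight. For $\lambda=0.01\gamma$, $\gamma t\le100$ and $\Omega\ge20\gamma$ this is at most $3\times10^{-4}$. Appreciable drops at $\Omega=20\gamma$ and $40\gamma$, as reported numerically in Ref. [8], therefore do not occur in the good-cavity model.

Consider now the *two-pause flight*. The qubit moves at speed $v$, except that it rests for a time $1/\Omega$ at the second antinode and again at the next-to-last one.

Let $s=\Omega t$ and $H(s)=\int_0^s\sin\theta\,ds'$. The function $H$ rises from $0$ to $2$ in the first half-wavelength and falls to $-1$ in the second. It then alternates between $-1$ and $1$, and the last two half-wavelengths bring it back to $0$. The first pause thus centres the oscillation of the cavity amplitude on zero, which reduces leakage, and the second empties the cavity before the exit.

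The first and last half-wavelengths each contribute $3\pi/2$ to $\int H^2ds$. Those with a pause each contribute $\pi+7/3$, and each of the others contributes $\pi/2$. In total,

$$\int H^2ds=\frac\pi2\kappa_n,\qquad \kappa_n=n+6+\frac{28}{3\pi}\approx n+8.97. \tag{17}$$

The area $A(t)=g\int_0^tf=gH/\Omega$ vanishes at both ends. Parseval's identity therefore gives

$$\Lambda=\int\frac{d\omega}{2\pi}\,\frac{2\lambda\omega^2}{\omega^2+\lambda^2}\,|\hat A(\omega)|^2\le2\lambda\int A^2dt=\frac{\kappa_n\varepsilon}{2}. \tag{18}$$

Equality is approached in the fast limit, because $h-A=O(\Omega^{-2})$. Since $\eta=O(g/\Omega)$, Eq. (13) yields

$$1-C_\Psi\le\kappa_n\varepsilon\quad(\bar n=0,\text{ all parameters}),\qquad 1-C_\Psi\simeq\nu\kappa_n\varepsilon\quad(\text{fast limit, any }\bar n). \tag{19}$$

For odd $n$ this improves on Eq. (16) by the factor $4\Omega/(\pi\kappa_n\lambda)$, which grows without bound. For even $n$ the factor is $3n/\kappa_n$. The flight takes only $2/\Omega$ longer than the uniform one.

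Our main result is that this flight is essentially the best possible. *At every temperature, the smallest loss over all flights satisfies, in the fast limit,*

$$\inf(1-C_\Psi)=\nu\varepsilon\,[\kappa_n+o(1)]\qquad(n\text{ odd}), \tag{20}$$

$$\kappa_n-\frac{1.05}{n-3}-o(1)\le\frac{\inf(1-C_\Psi)}{\nu\varepsilon}\le\kappa_n+o(1)\qquad(n\text{ even}). \tag{21}$$

The upper bounds follow from Eq. (19). For the lower bounds, take any family of flights with $1-C_\Psi=O(\Omega^{-3})$. We may not assume that $\eta$ or $t_f$ is small, so we work directly with Eq. (6).

By Eq. (14), $1-\chi(t_f)^2=O(\Omega^{-3})$ for both $\chi_\perp$ and $\chi_\parallel$. Write $x=\chi e_0+x_\perp$, and set $D=\|x_\perp\|^2$, $b=\langle e_1,x\rangle$ and $g_*=g\sqrt{\nu_*}$. Since $d\|x\|^2/dt=-2\lambda\langle x,Nx\rangle\le-2\lambda D$,

$$1-\chi(t_f)^2\ge D(t_f)+2\lambda\int_0^{t_f}D\,dt\ge b(t_f)^2+2\lambda\int_0^{t_f}b^2dt. \tag{22}$$

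From $\dot\chi=-g_*fb$ we get $\dot D\le2g_*\sqrt D$. Hence $D^{3/2}\le3g_*\int D\,dt=O(\Omega^{-3})$, that is, $D=O(\Omega^{-2})$ throughout the flight. Moreover $\chi^2\ge\chi(t_f)^2-D$, so by continuity $\chi=1-O(\Omega^{-2})$ at all times. It follows that

$$\dot b=g_*f\chi-gf\langle Ke_1,x_\perp\rangle-\lambda b=g_*f+O(\Omega^{-1}).$$

Now let $H=\Omega b/g_*$, as a function of $s=\Omega t\in[0,s_f]$. With primes denoting $d/ds$, we have shown that

$$|H'-\sin\theta|\le\delta=o(1),\qquad|\theta'|\le1,\qquad H(0)=0,\qquad H(s_f)=o(1). \tag{23}$$

Equation (22) also gives

$$1-\chi(t_f)^2\ge\frac{\nu_*\varepsilon}{\pi}\,I,\qquad I=\int_0^{s_f}H^2ds. \tag{24}$$

In particular $I$ is bounded. It remains to bound $I$ from below using Eq. (23).

For $j<n$, let $s_j$ be the first passage through the antinode $\theta=(j-\frac12)\pi$. Let $s_n$ be the last passage through the final antinode. By the speed limit, the windows $W_j=[s_j-\pi/2,\,s_j+\pi/2]$ lie within the flight and do not overlap. With $G_j=(-1)^{j+1}H$, the speed limit also implies

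$$G_j'(s)\ge\cos(s-s_j)-\delta\qquad\text{on }W_j. \tag{25}$$

For $1\le j\le n-1$, let $y_j$ be the maximum of $G_j$ on $[s_j,s_{j+1}]$, attained at $\xi_j$. By Eq. (25) this point is interior, so $|\sin\theta(\xi_j)|\le\delta$. Hence $\xi_j$ lies between $W_j$ and $W_{j+1}$, up to $o(1)$. Integrating Eq. (25) gives $y_{j-1}+y_j\ge2-o(1)$. The same inequality holds for the numbers $\bar y_j$ obtained by clipping $y_j$ to $[0,2]$.

Because the qubit is almost at a node at $\xi_j$, the amplitude cannot leave its extremum quickly. Indeed $|H'(\xi_j\pm s)|\le\sin\min(s,\pi/2)+2\delta$. On each side of $\xi_j$, therefore, $I$ collects at least $\Phi(\bar y_j)-o(1)$ before $H$ can vanish, where

$$\Phi(y)=\int_0^\infty[y-\Sigma(s)]_+^2\,ds,\qquad \Sigma(s)=\int_0^s\sin\min(s',\pi/2)\,ds', \tag{26}$$

and $[\cdot]_+$ denotes the positive part. Direct integration gives $\Phi(0)=0$, $\Phi(1)=\pi/4$, $\Phi'(1)=2$ and $\Phi(2)=3\pi/4+7/3<3\pi/2$.

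We claim that, for $2\le j\le n-1$,

$$\int_{\xi_{j-1}}^{\xi_j}H^2ds\ge\Phi(\bar y_{j-1})+\Phi(\bar y_j)-o(1). \tag{27}$$

If $H$ vanishes in this interval, we split the interval at a zero and apply the preceding bound to each part. Otherwise one of $y_{j-1}$ and $y_j$ is negative, so the right side is at most $\Phi(2)$. In that case Eq. (25) forces $|H|\ge1\pm\sin(s-s_j)-o(1)$ across $W_j$, with a fixed choice of sign. The left side is then at least $3\pi/2-o(1)$, which proves the claim.

The two ends are treated separately. Before $s_1$ we have $H'\ge-\delta$, so reaching a value $H=-y<0$ would cost $I\ge y^3/(3\delta)$. Since $I$ is bounded, $H(s_1-\pi/2)\ge-o(1)$. Equation (25) now shows that $[0,\xi_1]$ contributes at least $3\pi/2-o(1)$, and that $\bar y_1=2-o(1)$. The same argument, run backwards from $H(s_f)=o(1)$, applies to $[\xi_{n-1},s_f]$ and $\bar y_{n-1}$. Adding all contributions,

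$$I\ge3\pi+2\Phi(2)+2\sum_{j=2}^{n-2}\Phi(\bar y_j)-o(1). \tag{28}$$

Pass to a subsequence along which each $\bar y_j$ converges to a limit $1+m_j$, so that $m_{j-1}+m_j\ge0$. The second derivative $\Phi''=2\Sigma^{-1}$ is increasing, and hence so is $[\Phi(1+m)-\pi/4-2m]/m^2$. Its value at $m=-1$ is $\alpha=2-\pi/4$. Equation (28) thus gives

$$\liminf I\ge\frac\pi2\kappa_n+2\sum_{j=2}^{n-2}\left(2m_j+\alpha m_j^2\right). \tag{29}$$

For odd $n$ the sum has an even number of terms. Pairing neighbours shows that it is nonnegative.

For even $n$ the sum can be negative only if $\sum m_j=-d<0$. Removing any term with even $j$ leaves terms that can be paired, so $m_j\le-d$ for even $j$. Consequently $m_j\ge d$ for odd $j$. The sum is then at least $-2d+\alpha(n-3)d^2\ge-1/[\alpha(n-3)]$. This lowers $\kappa_n$ by at most $4/[\pi\alpha(n-3)]<1.05/(n-3)$.

Finally, insert Eq. (24) into Eq. (14). For $\bar n>0$ use $1-\chi_\parallel\ge(1-\chi_\parallel^2)/2$ and Eq. (7), and for $\bar n=0$ use $\chi_\parallel=\chi_\perp^2$. Each of the two leading terms of Eq. (14) is at least $\nu\varepsilon I/\pi$, with $I$ the corresponding integral. Equation (29) then proves Eqs. (20) and (21).

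We now turn to finite speeds and arbitrarily long cavities, where the total loss need not be small. We take $\bar n=0$ and assume only $\Omega\ge8g/\pi$, which for $\lambda=0.01\gamma$ is met by $\Omega\ge0.19\gamma$.

Let $M(t)$ be the propagator of Eq. (4) from the start of a window of duration $T=\pi/\Omega$ centred on an antinode passage. Write $e^{\lambda t}MM^T=w_0+w_z\sigma_z+w_x\sigma_x$, with Pauli matrices acting on $(C,b)$. Equation (4) gives

$$\dot w_0=\lambda w_z,\qquad \dot w_z+i\dot w_x=\lambda w_0+2igf\,(w_z+iw_x),$$

and hence

$$w_0(t)=1+\lambda^2\int_0^tdt'\int_0^{t'}dt''\,\cos\Big(2g\int_{t''}^{t'}f\Big)\,w_0(t''). \tag{30}$$

Within the window $f$ has one sign, and $\sin\Omega t\le|f|\le1$. The argument of the cosine is therefore smaller than $\pi$ in modulus. Its modulus is least for uniform motion, where it does not exceed $4g/\Omega\le\pi/2$. The kernel of Eq. (30) is thus bounded above by the kernel for uniform motion, which is nonnegative. Since $w_0>0$, iteration gives $w_0\le w_0^*$, where $w_0^*$ is the solution for uniform motion.

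The singular values of $M(T)$ have product $q=e^{-\lambda T}$, and their squares sum to $2qw_0(T)$. It follows that

$$\|M(T)\|\le\mu\equiv\sqrt q\,\exp\left[\tfrac12\operatorname{arccosh}w_0^*(T)\right]. \tag{31}$$

Every flight contains $n$ non-overlapping windows, and the evolution between them is a contraction. Hence $|C(t_f)|\le\mu^n$ for every flight.

To compare the two-pause flight with this ceiling, let $S=\mathrm{diag}(1,-1)$. The propagator $M$ through a half-wavelength with a time-symmetric coupling obeys $M^T=SMS$, so $SM$ is symmetric. Denote this matrix, for $f\ge0$, by $B$ for a uniform passage and by $B_p$ for a passage with a pause.

The eigenvalues of $B$ are $\mu$ and $-q/\mu$. To fix the signs, note that the eigenvalues equal $1$ and $-q$ at $g=0$, and that their moduli never coincide because $w_0^*(T)>1$. Reversing the sign of $f$ conjugates $M$ by $S$. The two-pause amplitude for $n$ half-wavelengths is therefore exactly

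$$C^{(n)}=\langle\psi,B^{n-4}\psi\rangle=\psi_+^2\mu^{n-4}+\psi_-^2(-q/\mu)^{n-4},\qquad \psi=B_pBe_0, \tag{32}$$

where $\psi_\pm$ are the components of $\psi$ along the eigenvectors of $B$.

Since $q/\mu\le\mu$, we have $C^{(n)}\ge\mu^{n-5}C^{(5)}$. Equations (10) and (18) give $C^{(5)}\ge1-\kappa_5\varepsilon/4$, with $\kappa_5<14$. Using $C_\Psi=C^4$, we conclude that *for vacuum cavities, all $n\ge5$ and all $\Omega\ge8g/\pi$,*

$$(1-14\varepsilon)\,\mu^{4n}\le C_\Psi^{\text{two-pause}}\le\sup_{\text{flights}}C_\Psi\le\mu^{4n}. \tag{33}$$

The ceiling is not specific to Bell states. An amplitude-damping channel with $|C|\le\mu^n$ equals the channel with amplitude $\mu^n$ followed by a further local operation. For any state of any number of qubits in separate cavities, no set of flights can therefore retain more entanglement than that channel, as measured by any entanglement monotone.

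As an illustration, take $\bar n=0$ and $\lambda=0.01\gamma$, as in Ref. [8]. At $\Omega=\gamma$, Eq. (33) places the two-pause concurrence within $0.44\%$ of the best attainable value, for every cavity length. At $\Omega=10\gamma$, the closed formulas give the following exit losses $1-C_\Psi$.

| $n$ | Uniform flight, leading order, Eqs. (13) and (15) | Two-pause flight, upper bound, Eq. (19) |
|---|---|---|
| 9 | $4.0\times10^{-4}$ | $5.7\times10^{-6}$ |
| 10 | $9.3\times10^{-6}$ | $6.0\times10^{-6}$ |

Complete stops are not essential, since the estimate (18) applies to any profile with zero total area. Crossing the second and next-to-last half-wavelengths at speed $2v/3$, for example, only replaces $\kappa_n$ by $n+41/4$.

## Conclusion

We have determined how well motion can protect the entanglement of qubits crossing resonant leaky cavities. Two short pauses reduce the loss of a uniform flight by a full power of the velocity for odd modes, and by up to a factor of three for even modes. No trajectory improves on the resulting $v^{-3}$ law, and temperature enters its leading coefficient only through the factor $2\bar n+1$. For vacuum cavities, Eq. (33) shows that the same flight is nearly optimal at finite speed and for any cavity length.

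The coefficient is exact for odd $n$, while a gap of at most $1.05/(n-3)$ in $\kappa_n$ remains for even $n$. Our analysis assumes classical motion, a single cavity mode and the rotating-wave approximation. Closing the even-mode gap and including detuning or bounded acceleration are natural next steps.
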